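# The Landau-Lifshitz/Looyenga dielectric mixture expression and its exact realization by a periodic packing of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau-Lifshitz/Looyenga expression averages the cube roots of the permittivities in a mixture. It has been attributed to self-similar structures on numerical grounds, and effective medium arguments reach it only in a limit of infinitely separated length scales. We prove that it is the exact law of an actual medium. For every concentration there is one periodic, cubically symmetric, space-filling packing of disjoint homogeneous spheres that obeys the expression at every complex contrast off the negative real axis. We first show that the expression is an interior point of the set of mixture laws that three-dimensional isotropic composites can approach, subject to the known sum rules. We then show that every such interior point is attained exactly. The packing is built by repeating one substitution rule, and the error caused by the finite size of each generation is cancelled at all contrasts at once. No medium with a Lipschitz interface obeys the expression.

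**Keywords:** composite materials, permittivity, spectral density, homogenization, realizability

## I. Introduction

A mixture formula carries structural information only if some structure obeys it. The Maxwell Garnett formula meets this test, since it is exact for the coated-sphere assemblage [1]. We consider the expression of Landau and Lifshitz [2] and Looyenga [3] (LLL),

$$
\varepsilon_{\rm e}=\varepsilon_{\rm m}\left[1-q+q\,h^{1/3}\right]^3,\qquad h=\varepsilon_{\rm i}/\varepsilon_{\rm m}. \tag{1}
$$

The subscripts denote the effective, matrix and inclusion media, $q$ is the concentration of the inclusions, and the principal root is taken.

Tuncer [4] inverted Eq. (1) numerically in the spectral density representation [5–7]. He found six peaks whose positions did not depend on $q$, and inferred a self-similar fractal structure. No geometry was produced, and the spectral density, which is known in closed form [8], has no such peaks (§II).

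Other support for Eq. (1) involves a limit. Looyenga's derivation iterates the mixing of nearly equal materials, and Zakri, Laurent and Vauclin [9] obtained the power-law formulas from a self-consistent scheme with a beta distribution of depolarization factors. Milton [10] and Avellaneda [11] proved that self-consistent and differential schemes are approached by hierarchical media as the ratios of successive scales diverge. One therefore expects that Eq. (1) can be approached, and we do not claim this as new.

Which functions can be approached in three dimensions is Problem 3 of Milton's list [12]. Kern, Miller and Milton [13] improved the known constraints. Bogdan [14] characterized these functions by a limit of finite network tests, and showed that some of them have no periodic cell of finite interface area. As he notes, attainment by a single cell is a stronger requirement than approximation. To our knowledge it has not been established for Eq. (1).

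**Theorem 1.** *Let $0<q<1$. The periodic unit cell contains a countable family of disjoint closed balls of total volume one, each made of one of the two materials, with the following properties. The arrangement has cubic symmetry, the inclusion material has volume $q$, and Eq. (1) holds exactly for every $h\in\mathbb C\setminus(-\infty,0]$. The balls do not depend on $h$.*

As in the coated-sphere assemblage, both phases are open sets up to a closed set of zero volume. The theorem also extends to an open, infinite-dimensional set of laws around Eq. (1).

The spectral representation is recalled in §II. In §III we define the class of laws and state two general results that imply Theorem 1. They are proved in §IV and §V. Consequences for the interpretation of spectra are drawn in §VI, and §VII concludes. Two technical derivations are placed in the appendices.

## II. Spectral density representation

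Let $Y=\mathbb R^3/\mathbb Z^3$, and let $\langle\cdot\rangle$ be the average over $Y$. For an applied field $\mathbf E_0$, the local field is $\mathbf E=\mathbf E_0+\nabla u$, where $u\in H^1(Y)$ and $\nabla\cdot(\varepsilon\mathbf E)=0$. The effective tensor maps $\mathbf E_0$ to $\langle\varepsilon\mathbf E\rangle$. For positive $\varepsilon$, its quadratic form is $\min_u\langle\mathbf E\cdot\varepsilon\mathbf E\rangle$.

We call a geometry *cubic* if it is invariant under the 48 signed permutations of the coordinates. Its effective tensor is then a scalar. For two phases this scalar is holomorphic in $h\notin(-\infty,0]$, and [5–7]

$$
\xi\equiv\frac{\varepsilon_{\rm e}-\varepsilon_{\rm m}}{\varepsilon_{\rm i}-\varepsilon_{\rm m}}
=\xi_s+\int_0^1\frac{{\sf g}(x)\,dx}{1+\varpi x},\qquad \varpi=h-1. \tag{2}
$$

Here $\xi_s$ is the percolation strength. In general ${\sf g}(x)\,dx$ stands for a positive measure, which $\xi$ determines uniquely.

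For $0<s<1$, expansion in $\varpi$ and Euler's beta integral give

$$
\frac{h^s-1}{h-1}=\frac{\sin\pi s}{\pi}\int_0^1\Big(\frac{1-x}{x}\Big)^{s}\frac{dx}{1+\varpi x}.
$$

Expanding the cube in Eq. (1), we recover the known result [8]

$$
\xi_s=q^3,\qquad
{\sf g}(x)=\frac{3\sqrt3}{2\pi}\,q(1-q)\left[(1-q)\Big(\frac{1-x}{x}\Big)^{1/3}+q\Big(\frac{1-x}{x}\Big)^{2/3}\right]. \tag{3}
$$

A regular geometry cannot have this spectrum, for a standard reason (compare [15]). Suppose that the matrix occupies a Lipschitz open subset $\Omega$ of $Y$. By the Poincaré inequality on its finitely many components, the integral $\int_\Omega|\mathbf e_1+\nabla u|^2$ attains its minimum $I_0$. The minimizer extends to a function $u_0\in H^1(Y)$. For $h>0$ the minimum principle then gives

$$
I_0\le\varepsilon_{\rm e}/\varepsilon_{\rm m}\le I_0+h\,\langle|\mathbf e_1+\nabla u_0|^2\rangle .
$$

This excludes the term $3q(1-q)^2h^{1/3}$ in Eq. (1). Hence the interface in Theorem 1 cannot be Lipschitz.

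We also need the weak-contrast expansion of a cubic geometry with any number of phases [2,7]. If $|\varepsilon-1|\le\delta$, then $\varepsilon_{\rm e}=\langle\varepsilon\rangle-\frac13\langle(\varepsilon-\langle\varepsilon\rangle)^2\rangle+O(\delta^3)$. Equivalently,

$$
\varepsilon_{\rm e}^{1/3}=\langle\varepsilon^{1/3}\rangle+O(\delta^3). \tag{4}
$$

For two phases, Eq. (4) expresses the sum rules for the zeroth and first moments of the measure in Eq. (2).

## III. Representation of mixture laws

### A. A scaled contrast

Put $z=(h^{1/3}-1)/(h^{1/3}+1)$. The cut $h$-plane is mapped onto the lens

$$
D=\Big\{z:\ \Big|\arg\frac{1+z}{1-z}\Big|<\frac\pi3\Big\}.
$$

The lens is convex, lies in the unit disc, has vertices $\pm1$, and is symmetric about both axes. In particular $\rho\overline D\subset D$ for $0<\rho<1$.

By homogeneity we may take $\varepsilon_{\rm i}=\lambda_1(z)$ and $\varepsilon_{\rm m}=\lambda_{-1}(z)$, where

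$$
\lambda_c(z)=(1+cz)^3 .
$$

Equation (1) then reads $\varepsilon_{\rm e}=\lambda_c$ with $c=2q-1$. The map $z\to-z$ interchanges the phases.

For $z\in\overline D$ with ${\rm Im}\,z>0$, set $\alpha=\arg(1+z)$ and $\beta=-\arg(1-z)$. Since $|1\pm z|\le2$,

$$
\alpha+\beta\le\pi/3,\qquad \min(\alpha,\beta)\ge\tfrac12\,{\rm Im}\,z. \tag{5}
$$

For $|c|<1$ we have $-\beta<\arg(1+cz)<\alpha$. Define $\omega=\exp[-3i(\alpha-\beta)/2]$. For real $z$ put $\omega=1$, and for ${\rm Im}\,z<0$ define $\omega$ by conjugation. Then, throughout $\overline D$,

$$
{\rm Re}(\omega\lambda_{\pm1})\ge0,\qquad {\rm Re}(\omega\lambda_c)>0\quad(|c|<1). \tag{6}
$$

### B. Limit laws

A *pattern* is a finite family of disjoint open regions of $Y$ whose boundaries have zero volume and whose total volume is one. A *limit law* $\Phi(w_1,\dots,w_N)$ is the limit, for all positive $w_j$, of the effective tensors of one sequence of periodic $N$-phase geometries. It is homogeneous of degree one and lies between $\min w_j$ and $\max w_j$. We use three standard facts, which are justified in Appendix A.

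- **(H1)** If coefficients with common positive bounds converge almost everywhere, their effective tensors converge.
- **(H2)** If each region of a pattern is filled with a limit law, possibly rotated, the effective tensor is a limit law. It is approached by patterns that subdivide the given regions and leave regions of a single material intact. If the pattern is cubic and the laws are scalar, the subdivisions can be taken cubic.
- **(H3)** Pointwise limits and compositions of limit laws are limit laws.

Let $\mathcal G$ be the set of functions $f(z)=\Phi(\lambda_1(z),\lambda_{-1}(z))$, where $\Phi$ is a scalar two-phase limit law. For $z\in D$ the cell problems are coercive, locally uniformly in $z$ and uniformly in the geometry. By Vitali's theorem, $f$ therefore extends holomorphically from $(-1,1)$ to $D$.

For a unit real applied field, the corresponding diagonal entry of the effective tensor is $\langle\varepsilon|\mathbf E|^2\rangle$, and $\langle|\mathbf E|^2\rangle\ge1$. Thus, for any complex number $\omega$,

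$$
{\rm Re}(\omega\Phi)\ge\min_j{\rm Re}(\omega w_j)\quad\text{whenever the minimum is positive.} \tag{7}
$$

### C. Interior laws

By Eq. (4), the cube root of an isotropic law has no $z^2$ term. We therefore consider functions

$$
f(z)=\left[1+cz+z^3p(z)\right]^3, \tag{8}
$$

where $c$ is real and $p$ is holomorphic in some neighbourhood of $\overline D$ and real on $[-1,1]$. Put

$$
\|p\|=\max_{\overline D}|p|+\max_{\overline D}|p'|.
$$

We call $f$ *interior* if, for some $\delta>0$, every function (8) with parameters satisfying $|\tilde c-c|+\|\tilde p-p\|<\delta$ belongs to $\mathcal G$. The interior laws form an open set.

**Theorem 2.** *There is $\eta>0$ such that the function (8) is an interior law whenever $|c|<1$ and $\|p\|<\eta(1-|c|)$.*

**Theorem 3.** *Every interior law (8) is, for all $z\in D$, the exact effective permittivity of a cubic, periodic, space-filling packing of disjoint balls of the two materials. The concentration is $q=(1+c)/2$.*

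Theorem 1 is the case $p=0$.

We will use one property of interior laws repeatedly. If $f$ is interior and $\rho<1$ is close to one, then $f(z/\rho)$ has the form (8) with nearby parameters. It therefore equals $\Phi(\lambda_1,\lambda_{-1})$ for some limit law $\Phi$. Replacing $z$ by $\rho z$ gives

$$
f(z)=\Phi\big(\lambda_\rho(z),\lambda_{-\rho}(z)\big),\qquad z\in\overline D. \tag{9}
$$

So an interior law is a limit mixture of two LLL media, neither of which is a pure phase. By Eqs. (6), (7) and (9),

$$
{\rm Re}(\omega f)>0\quad\text{on }\overline D. \tag{10}
$$

## IV. Landau-Lifshitz/Looyenga expression

This section proves Theorem 2. We combine the rank-two laminates used to represent planar conductivity functions [7, §18.5] with Schulgasser's assemblage of radially oriented spheres [16].

### A. A family of limit laws

For $0\le\theta\le1$, let

$$
A_\theta=\theta\varepsilon_{\rm i}+(1-\theta)\varepsilon_{\rm m},\qquad
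H_\theta=\big[\theta/\varepsilon_{\rm i}+(1-\theta)/\varepsilon_{\rm m}\big]^{-1}.
$$

A simple laminate with normal $\mathbf e_2$ has the tensor ${\rm diag}(A_\theta,H_\theta,A_\theta)$. Stack such laminates along $\mathbf e_1$, with $\theta$ distributed according to a probability measure $\nu$ on $[0,1]$. The resulting tensor is diagonal, with entries

$$
T_1=\Big(\int\frac{d\nu}{A_\theta}\Big)^{-1},\qquad T_2=\int H_\theta\,d\nu,\qquad T_3=\int A_\theta\,d\nu .
$$

It is a limit law by (H2) when $\nu$ has finite support, and by (H3) in general.

Next, stack this material along $\mathbf e_1$ with an equal amount of its copy rotated by $90^\circ$ about $\mathbf e_1$. This gives ${\rm diag}(T_1,T_t,T_t)$ with $2T_t=T_2+T_3$.

Fill the unit ball with this uniaxial material, its axis pointing radially. The potential $r^\gamma\cos\vartheta$, with $\gamma>0$ and $T_1\gamma(\gamma+1)=2T_t$, has finite energy and solves the field equation. On the surface it has the same value and flux as a uniform field in a medium of permittivity $f=\gamma T_1$. A space-filling assemblage of such balls thus has effective permittivity $f$, the unique positive root of

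$$
f^2/T_1+f=T_2+T_3. \tag{11}
$$

The orientation field does not depend on the permittivities, and it is an almost-everywhere limit of piecewise constant fields. By (H1)–(H3), this root belongs to $\mathcal G$.

### B. Laws near the equal-concentration formula

Let $f=(1+z^3p)^3$ with $\|p\|$ small. We find a measure $\nu$ for which Eq. (11) holds. Write $f^\dagger(z)=f(-z)$, and similarly for other functions. Put

$$
y=1-z^2,\qquad P=\varepsilon_{\rm i}\varepsilon_{\rm m}=y^3,\qquad A=A_{1/2}=1+3z^2,
$$

and define

$$
N=f^2f^{\dagger2}-P^2,\qquad M=P(A-f^\dagger)+f^{\dagger2}(A-f),\qquad R=N/M .
$$

Direct expansion gives $N^\dagger=N$ and $f^2M-PM^\dagger=N(A-f)$. Hence

$$
f^2/R+f=P/R^\dagger+A. \tag{12}
$$

For $p=0$ we have $M=3z^2(1+P)$ and $N=MR_0$, where

$$
R_0=\tfrac13(1+y+y^2).
$$

On $[-1,1]$ we have $y\ge0$. At the other points of $\overline D$, Eq. (5) gives $|\arg y|=|\alpha-\beta|<\pi/3$. Therefore neither $1+P$ nor $R_0$ vanishes on $\overline D$. Moreover, for ${\rm Im}\,z>0$, $\arg R_0$ lies between $0$ and $2(\alpha-\beta)$, so that

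$$
-2\beta\le\arg R_0\le2\alpha. \tag{13}
$$

For $p\ne0$, each of $N$ and $M$ changes by $z^3$ times a polynomial in $z$, $p$ and $p^\dagger$ that vanishes when $p=p^\dagger=0$. Cancel the common factor $z^2$. Since $\|\cdot\|$ is submultiplicative, for small $\|p\|$ the function $R$ is holomorphic near $\overline D$, with

$$
R(0)=1,\qquad \|R/R_0-1\|=O(\|p\|).
$$

Choose $\eta\in(0,1)$ so small that $\|p\|<\eta$ ensures these properties, together with $R\neq0$ and $|(\log(R/R_0))'|\le\frac12$ on $\overline D$. Then $R$ and $f$ are positive on $(-1,1)$.

Integrating along the vertical segment from ${\rm Re}\,z$ to $z$ gives $|\arg(R/R_0)|\le\frac12{\rm Im}\,z$. With Eqs. (5) and (13), this yields

$$
-3\beta\le\arg R\le3\alpha\qquad(z\in D,\ {\rm Im}\,z>0).
$$

Because $\arg\varepsilon_{\rm m}=-3\beta$, the argument of $\varepsilon_{\rm m}/R$ lies in $[-\pi,0]$ for these $z$. They correspond to ${\rm Im}\,h>0$.

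We now use the classical characterization of Stieltjes functions [17, Ch. 7]. Suppose that a function is holomorphic off $(-\infty,0]$, is positive for $h>0$, and has nonpositive imaginary part for ${\rm Im}\,h>0$. Then it equals $a_0+\int_{[0,\infty)}d\tau(t)/(h+t)$, with $a_0\ge0$ and $\tau$ a positive measure.

Apply this to $\varepsilon_{\rm m}/R$. Substitute $\theta=1/(1+t)$, and treat $a_0$ as a mass at $\theta=0$. We obtain

$$
\frac1R=\int_{[0,1]}\frac{d\nu(\theta)}{A_\theta},\qquad \nu\ge0. \tag{14}
$$

Setting $z=0$ shows that $\nu$ is a probability measure, and so $T_1=R$. Since $H_\theta=P/A_\theta^\dagger$, we also have $T_2=P/R^\dagger$.

The terms linear in $z$ in Eq. (12) give $R'(0)=0$. Since $A_\theta=1+3(2\theta-1)z+O(z^2)$, Eq. (14) then gives $\int\theta\,d\nu=\frac12$, and hence $T_3=A$. Equation (12) is now Eq. (11). We conclude that

$$
(1+z^3p)^3\in\mathcal G\qquad\text{whenever }\|p\|<\eta. \tag{15}
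$$

### C. Arbitrary concentration

Taking $p=0$ in Eq. (15) shows that $[(w_1^{1/3}+w_2^{1/3})/2]^3$ is a limit law. As in Looyenga's argument, repeated composition gives Eq. (1) for every dyadic $q$. By (H3), Eq. (1) is then a limit law for every $q\in[0,1]$.

For $|c|<1$, with $\pm$ the sign of $c$, write

$$
1+cz+z^3p=|c|\,(1\pm z)+(1-|c|)\Big(1+z^3\frac{p}{1-|c|}\Big).
$$

If $\|p\|<\eta(1-|c|)$, this exhibits the function (8) as an LLL mixture of a pure phase and a law of the form (15). It therefore belongs to $\mathcal G$. The condition on $(c,p)$ is open, so Theorem 2 is proved. ∎

## V. Construction of the packing

This section proves Theorem 3. We keep the effective permittivity exactly equal to the target while auxiliary media are gradually replaced by balls of the pure phases. The general strategy resembles convex integration [18]. The particular difficulty here is that a whole function of the contrast must be corrected at each step.

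### A. Arrangements and their correction

An *arrangement* is a cubic pattern with three kinds of regions:

1. finitely many balls with disjoint closures, each filled with $\lambda_1$ or $\lambda_{-1}$, whose union we call $B$;
2. finitely many *LLL regions*, each filled with some $\lambda_c$ with $|c|<1$;
3. a *control region*, filled with an interior law $\kappa$.

We also require a constant $C$ such that

$$
\int_B|\mathbf E|^2\le C\int_{Y\setminus B}|\mathbf E|^2 \tag{16}
$$

for every field $\mathbf E=\mathbf E_0+\nabla u$ whose potential is harmonic in $B$. Inequalities of this kind were used by Bruno [15] to continue effective conductivities analytically.

Consider one ball and the shell between it and its concentric double. The energy of a harmonic potential in the ball is at most $C_0$ times its energy in the shell, with $C_0$ universal. To see this, subtract the mean over the shell, extend the potential inwards, and apply the Poincaré inequality and the Dirichlet principle. The resulting estimate is scale invariant.

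Suppose that new balls are added whose doubles are disjoint from each other and from $B$. Applying the shell estimate to the new balls, and Eq. (16) to the old ones, shows that Eq. (16) persists with

$$
C_{\rm new}=C_0+C(1+C_0). \tag{17}
$$

This constant does not depend on the number or size of the new balls.

Let $F(z,\mu)$ be the effective permittivity of an arrangement when $\kappa$ is replaced by $\mu\kappa$. By Appendix B, $F$ extends holomorphically to a neighbourhood of $\overline D\times\{1\}$. We say that the arrangement is *tuned to $f$* if

$$
F(z,1)=f(z),\qquad \partial_\mu F(z,1)\ne0\qquad(z\in\overline D).
$$

**Correction lemma.** *Consider a sequence of arrangements with the same constant $C$ and the same finite list of media, including the same control law $\kappa$. Suppose that $F_k(z,\mu)\to F_\infty(z,\mu)$ for $-1<z<1$ and $\mu>0$. Suppose also that, on $(-1,1)$, $F_\infty(z,1)$ coincides with an interior law $f$, and $\partial_\mu F_\infty(z,1)$ coincides with a function that is holomorphic and free of zeros near $\overline D$. Then, for every large $k$, the $k$th arrangement becomes tuned to $f$ when $\kappa$ is replaced by a suitable interior law.*

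The proof is given in Appendix B.

### B. The substitution rule

Let $S_r(w_1,w_2)$ be the effective permittivity of a simple cubic array of balls of radius $r<\frac14$ and permittivity $w_1$, in a host of permittivity $w_2$. Fill the balls with $\lambda_1$, and regard the host as a control region with $\kappa=1$. This law is interior by Theorem 2.

Equation (16) holds with $C=C_0$. By (H1), $F(z,\mu)=S_r(\lambda_1,\mu)\to\mu$ as $r\to0$. The correction lemma, with $f=1$, gives a radius $r$ and an interior law $\kappa_0$ such that $S_r(\lambda_1,\kappa_0)=1$.

Applying Eq. (9) to $\kappa_0$, we obtain $\rho<1$ and a scalar limit law $\Psi$ with

$$
S_r\big(\lambda_1,\Psi(\lambda_\rho,\lambda_{-\rho})\big)=1,\qquad -1<z<1. \tag{18}
$$

We fix $r$, $\rho$ and $\Psi$ from now on, and put $\phi=4\pi r^3/3$.

Given $|c|<1$, let $s=1-c$ if $c\ge0$, and $s=-1-c$ otherwise. Then $c+s=\pm1$ and $|s|=1-|c|$. For $-1<z<1$, the number $\zeta=sz/(1+cz)$ lies in $(-1,1)$, and

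$$
(1+cz)^3\lambda_t(\zeta)=\lambda_{c+ts}(z).
$$

Evaluate Eq. (18) at $\zeta$ and multiply by $(1+cz)^3$. By homogeneity,

$$
S_r\big(\lambda_{c+s},\Psi(\lambda_{c+\rho s},\lambda_{c-\rho s})\big)=\lambda_c,\qquad |c\pm\rho s|<1. \tag{19}
$$

Thus every LLL medium is equivalent to a fixed volume fraction $\phi$ of pure balls in a limit mixture of two other LLL media. The geometry of this rule is the same for all $c$.

### C. Iteration

Let $f$ be an interior law. At stage zero, the whole cell is a control region with $\kappa=f$. Then $F=\mu f$, and the arrangement is tuned to $f$ by Eq. (10).

Suppose that stage $n$ is tuned to $f$. Let its LLL regions have total volume $L_n$, and let its control region have volume $K_n$. For each integer $k$ we modify it as follows, leaving all existing balls unchanged.

**LLL regions.** Tile $Y$ with cubes of side $1/k$ centred at the points of $\mathbb Z^3/k$. In each closed cube contained in a region filled with $\lambda_c$, insert a concentric ball of radius $r/k$ made of the pure phase $\lambda_{c+s}$. Fill the rest of that region with $\Psi(\lambda_{c+\rho s},\lambda_{c-\rho s})$.

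**Control region.** Fix a cubic two-phase pattern with equal volumes, such as a centred cube of volume $\frac12$ and its complement. Its effective permittivity $\Lambda$ satisfies $\Lambda(1,1)=1$ and, by Eq. (4), $\partial_1\Lambda(1,1)=\frac12$. Divide the control region in two by this pattern, scaled to period $1/k$. The first part is the new control region. In the second part, write $\kappa=\Phi(\lambda_{\rho'},\lambda_{-\rho'})$ as in Eq. (9), with $\Phi$ and $\rho'$ independent of $k$.

**Subdivision.** By (H2), replace the limit laws $\Psi$ and $\Phi$ with cubic subdivisions into their constituent LLL media. Take these so fine that the resulting change in the effective permittivity tends to zero as $k\to\infty$, for all positive values of the constituents (Appendix A).

We obtain a sequence of arrangements with one finite list of media. Since $2r<\frac12$, the doubled new balls lie in their own cubes, and Eq. (17) gives one constant for all $k$.

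Multiply the medium in the new control region by $\mu>0$, and let $k\to\infty$ with $-1<z<1$. By Eq. (19), each old LLL region homogenizes to its old permittivity. The old control region homogenizes to $\Lambda(\mu\kappa,\kappa)=\Lambda(\mu,1)\kappa$. If $F$ denotes the function of stage $n$, then

$$
F_k(z,\mu)\longrightarrow F\big(z,\Lambda(\mu,1)\big).
$$

At $\mu=1$ this limit equals $f(z)$. Its derivative with respect to $\mu$ there is $\frac12\partial_\mu F(z,1)$, which has no zeros near $\overline D$.

The correction lemma therefore tunes the $k$th arrangement to $f$ for every large $k$. Choose one such $k$, large enough that the new balls have volume at least $\frac12\phi L_n$ and that $K_{n+1}\le\frac23K_n$. This defines stage $n+1$.

### D. The limiting medium

The balls of all stages have disjoint closures, so $\sum_n\frac12\phi L_n\le1$. Hence $L_n\to0$. Also $K_n\to0$, and so the balls have total volume one. They form a cubic packing, none of whose positions or radii depend on $z$.

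Fix $z\in(-1,1)$. Every medium used belongs to $\mathcal G$, and so its permittivity lies between $\lambda_{-1}(z)$ and $\lambda_1(z)$. Almost every point eventually belongs to a ball, after which its permittivity never changes.

Every stage has effective permittivity $f(z)$. By (H1), so does the packing. Both sides are holomorphic in $D$, and the equality extends to all of $D$. Finally, the linear term of Eq. (4) gives $2q-1=c$. This proves Theorem 3, and with it Theorem 1. ∎

## VI. Application to the analysis of spectra

The packing of Theorem 1 has exactly the spectral density (3). That density is strictly decreasing in $x$. The density per unit $\log x$ is proportional to $x\,{\sf g}(x)$, a positive combination of $x^{2/3}(1-x)^{1/3}$ and $x^{1/3}(1-x)^{2/3}$. It is strictly concave in $x$ and has a single maximum.

The six peaks reported in [4] are therefore not properties of Eq. (1). The percolation strengths fitted there with the Havriliak-Negami expression do agree with Eq. (3). For example, $0.128$, $0.216$ and $0.342$ at $q=0.5$, $0.6$ and $0.7$ are close to $q^3$.

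The association of Eq. (1) with hierarchical structure holds in a precise form. An exact realization exists that repeats the single rule (19) through infinitely many generations, and no realization has a Lipschitz interface. The scale ratios of our generations are not constant, however, and we do not assert geometric self-similarity.

Nor can measurements of finite precision establish fractality. Retain only the inclusion balls of the first $n$ stages, and fill the remainder with matrix material. By (H1) and Vitali's theorem, these smooth geometries reproduce Eq. (1) to any prescribed accuracy on any compact set of admissible contrasts.

Theorems 2 and 3 also give a local answer to Milton's problem [12]. Within the class (8), a whole neighbourhood of each LLL law is attained exactly. Taking $p$ to be a polynomial shows that, at fixed $q$, the spectral moments of orders $2,\dots,n$ of periodic cubic composites fill an open set around their LLL values, for every $n$. Near these values there is no relation among finitely many moments beyond the two classical sum rules.

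## VII. Conclusions

The Landau-Lifshitz/Looyenga expression is the exact effective permittivity of a single periodic packing of spheres, at every concentration and at all admissible complex contrasts. The same holds for every interior law, and these include an open set around the expression. The proof establishes existence and gives no numerical values for the radii. It does not determine the dimension of the interface. Whether Eq. (1) can be realized with finite interface area remains open.

## Appendix A: Substitution of limit laws

We use the following standard properties of H-convergence for symmetric coefficients with common positive bounds [19].

- Every sequence has an H-convergent subsequence.
- The limit on an open set depends only on the coefficients in that set.
- Almost-everywhere convergence implies H-convergence.
- A periodic coefficient whose period shrinks to zero H-converges to its effective tensor.
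- If the coefficients H-converge and solutions converge weakly in $H^1$, their fluxes converge weakly to the flux of the limit, whatever the boundary conditions.

The last property, applied to the cell solutions, shows that H-convergence on $Y$ implies convergence of the effective tensors. This gives (H1). It also shows that the geometries defining a limit law may be taken to be patterns, since measurable sets can be approximated in measure by finite unions of boxes.

If every $w_j$ changes by a factor between $e^{-\delta}$ and $e^{\delta}$, so does the quadratic form of every effective tensor. Convergence on a countable dense set of positive vectors $w$ therefore implies convergence at every positive $w$. Diagonal sequences can thus be chosen independently of $w$. This gives the closure statement in (H3) and the choice of subdivisions in §V C.

For (H2), fill each region with a finely scaled, suitably rotated copy of a pattern approximating its law. Locality identifies the H-limit region by region, and a diagonal choice completes the argument. The same reasoning applies to the lattices of §V C, since the cubes meeting the boundary of a region have vanishing total volume.

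In the cubic case, carry out the subdivision in the chamber $0<x_3<x_2<x_1<\frac12$ and reflect it, as is also done in [14]. Scalar H-limits are unchanged by the reflections. Finally, the composition statement in (H3) follows by applying (H2) to patterns that approximate the outer law.

## Appendix B: Derivation of the correction lemma

**Continuation.** Assign complex permittivities $w_\pm$ to the two kinds of balls, and $w_j$ to the other regions. Let $W_C$ be the open set of vectors $w$ for which some $\omega$ with $|\omega|=1$ satisfies $\gamma_1>C\gamma_2$, where

$$
\gamma_1=\min_j{\rm Re}(\omega w_j),\qquad
\gamma_2=\max\{0,-{\rm Re}(\omega w_+),-{\rm Re}(\omega w_-)\}.
$$

Let $\mathcal H$ be the closed space of gradients of periodic potentials that are harmonic in $B$. For $\mathbf v\in\mathcal H$, Eq. (16) gives

$$
{\rm Re}\,\omega\langle\varepsilon|\mathbf v|^2\rangle\ge(\gamma_1-C\gamma_2)\int_{Y\setminus B}|\mathbf v|^2\ge\frac{\gamma_1-C\gamma_2}{1+C}\,\langle|\mathbf v|^2\rangle .
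$$

By the Lax–Milgram lemma there is a unique $\mathbf v\in\mathcal H$ such that $\langle\varepsilon(\mathbf e_1+\mathbf v)\cdot\overline{\mathbf v'}\rangle=0$ for all $\mathbf v'\in\mathcal H$. The number $\langle\varepsilon(\mathbf e_1+\mathbf v)\cdot\mathbf e_1\rangle$ is holomorphic on $W_C$, with local bounds that depend only on $C$. For positive $w$ it is the effective permittivity, because the true potential is harmonic in each homogeneous ball.

By Eqs. (6) and (10), the media of an arrangement satisfy $\gamma_1>0=\gamma_2$ at every $z\in\overline D$. By compactness, $F$ is holomorphic and bounded on $V\times\Delta$, where $V$ is a convex neighbourhood of $\overline D$ and $\Delta$ is a disc about $1$. These sets and the bound depend only on $C$ and on the list of media.

**Solution for the control law.** Under the hypotheses of the lemma, the $F_k$ are uniformly bounded on one set $V\times\Delta$. They converge at its real points with $-1<z<1$, which form a set of uniqueness. By Vitali's theorem they converge locally uniformly to a holomorphic extension of $F_\infty$.

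By the identity theorem, $F_\infty(z,1)=f(z)$ and $\partial_\mu F_\infty(z,1)\ne0$ near $\overline D$. Hence there are $b,\delta>0$ and a smaller neighbourhood $V'$ of $\overline D$ such that

$$
|F_\infty(z,\mu)-f(z)|\ge b\,|\mu-1|\qquad(z\in\overline{V'},\ |\mu-1|\le\delta).
$$

By Rouché's theorem, for large $k$ and each $z\in V'$, the equation $F_k(z,\mu)=f(z)$ has exactly one root $\mu_k(z)$ in $|\mu-1|<\delta$, counted with multiplicity. The root is simple, and hence holomorphic in $z$. The displayed inequality shows that $\mu_k\to1$ uniformly on $V'$. By uniqueness, $\mu_k$ is real for real $z$, and $\mu_k(0)=1$.

Replace $\kappa$ by $\kappa_k=\mu_k\kappa$. The effective permittivity becomes $f$. Its derivative with respect to the new multiplier is $\mu_k\,\partial_\mu F_k(z,\mu_k)$, which does not vanish because the root is simple. In particular, the control region has positive volume.

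**The corrected law is interior.** By Eq. (4), the $z^2$ coefficient of $f^{1/3}$ is the volume average of the $z^2$ coefficients of the cube roots of the media. This coefficient vanishes for $f$ and for every $\lambda_c$. It therefore vanishes for $\kappa_k$, so $\kappa_k$ has the form (8).

The functions $\kappa_k^{1/3}=\mu_k^{1/3}\kappa^{1/3}$ converge uniformly to $\kappa^{1/3}$ near $\overline D$. By Cauchy's estimates, their parameters converge to those of $\kappa$ in the norm $|c|+\|p\|$. The interior laws form an open set, so $\kappa_k$ is interior for large $k$. ∎
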